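# The observable universe is Hopf if, and only if, it is conformally Friedmann

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loret has recognised the κ-Poincaré Hopf algebra in the exchange of signals between de Sitter observers. His extension to universes containing matter is approximate and gives up coassociativity. I show that the observable part of an FLRW universe, ΛCDM included, carries the full κ-Poincaré structure exactly, with the particle horizon in place of the de Sitter radius. The scale factor and the spatial curvature are arbitrary, provided the horizon is finite and does not cover all of space. I classify all smooth associative composition laws that respect causality, and find that exactly one is isotropic. I also prove the converse: a spacetime with a conformally regular Big Bang admits a causal composition law, associative or not, only if its observable part is conformally Friedmann. This requires no symmetry assumption and no field equation. Finally I obtain the backreaction on boosts at all rapidities, and the exact coproduct of the ΛCDM redshift coordinate.

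## I. Introduction

Nothing in what follows is quantum. The subject is the rule by which one cosmological observer converts another observer's description of an event into her own.

Building on the duality between redshift and the time delays of Deformed Special Relativity [2], Loret [1] observed that in de Sitter spacetime this rule is the coproduct of the κ-Poincaré algebra [3,4]. He checked the accompanying backreaction on boosts at first order in the rapidity, for boosts aligned with the signal. For matter-dominated and ΛCDM universes he cut spacetime into many thin de Sitter slices. This recovers photon worldlines in a limit but, as he points out, coassociativity is lost, and the Hopf algebra with it.

*Is the Hopf algebra then an accident of maximal symmetry? If not, which universes have it?* For spacetimes with a conformally regular Big Bang I give a complete answer.

- It is present, exactly, in every FLRW universe whose particle horizon is a proper ball.
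- The smooth associative laws compatible with causality form a six-parameter family, with a single isotropic member.
- Outside the conformal class of these universes there is no causal composition law at all.

Several ingredients are borrowed. The derivation of κ-Poincaré from a factorisation of SO(1,4) is in [4,5,7]. Finite backreaction in momentum space, and its regularity on the forward cone in 1+1 dimensions, are due to Majid [5]; see also [6]. The closest uniqueness result is that of Carmona, Cortés and Relancio [8]. They start from a maximally symmetric momentum space, take translations to be isometries, and make an isotropic ansatz. None of these three assumptions enters the classification below.

The conformal flatness of FLRW [9] and the description of events as balls ordered by inclusion [10] are classical. Once they are combined, existence is short, and most of the work lies in the classification and the converse. The converse shrinks a region to force a conformal invariant to vanish, a strategy familiar from Riemannian geometry [11]. The recent Lorentzian rigidity theorems [12,13] rest on a different hypothesis, the refocusing of light at infinity.

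Sections II and III prepare the geometry and the algebra. Section IV constructs and classifies the laws, and Section V proves the converse. Section VI treats backreaction, Section VII assembles the Hopf algebra, and Section VIII turns to redshift and slicing. I set $c=1$.

## II. FLRW spacetime and its horizon

Say that a smooth four-dimensional spacetime $(M,g)$ has a *regular Big Bang* if the following holds. There is a smooth globally hyperbolic spacetime $(\hat M,\hat g)$ with a smooth spacelike Cauchy surface $\Sigma$, such that $M=I^+(\Sigma)$ and $g$ is conformal to $\hat g$ on $M$. This is the conformal part of the notion of an isotropic singularity [14]. Nothing is asked of the conformal factor at $\Sigma$.

Write $\le$ and $\ll$ for the causal and chronological relations of $\hat M$. For $p\in M$ put

$$
\mathcal P(p)=J^-(p)\cap M,\qquad U(p)=I^-(p)\cap M,\qquad \hat U(p)=I^-(p)\cap J^+(\Sigma).
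\tag{1}
$$

The ordered set $\mathcal P(p)$ is the *observable universe* of $p$. Alice will always sit at an event $O$.

These sets have a *shrinking property*: if $p_n\to y\in\Sigma$, then $J^-(p_n)\cap J^+(\Sigma)$ eventually lies in any given neighbourhood of $y$. Indeed, these sets eventually lie in one compact set of the same form. Any limit point $r$ satisfies $r\le y$ and $r\in J^+(\Sigma)$, so $r=y$ because $\Sigma$ is acausal.

The main example is the FLRW metric

$$
g=a(\eta)^2\left(d\eta^2-d\chi^2-S_k(\chi)^2\,|d\mathbf n|^2\right),\qquad 0<\eta<\eta_\infty ,
\tag{2}
$$

with simply connected spatial sections of curvature $k$. Here $\mathbf n$ is a unit vector and $S_k(\chi)=\sin(\sqrt k\chi)/\sqrt k$, continued as usual to $k\le0$. Alice is at $\chi=0$, $\eta=\eta_0$, so $\eta_0$ is the comoving radius of her particle horizon. For $k>0$ assume $\sqrt k\,\eta_0<\pi$; Section V shows that this is necessary.

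The causal past of an event meets $\Sigma$ in a geodesic ball of radius $\eta$. Inside $\mathcal P(O)$, one event precedes another exactly when its ball is contained in the other's. Stereographic projection turns these balls into Euclidean ones.

Explicitly, let $t_k(u)$ be $\tan(\sqrt k\,u/2)$, $u$ or $\tanh(\sqrt{-k}\,u/2)$ for positive, zero or negative $k$, and put $\tau(u)=t_k(u)/t_k(\eta_0)$. The projected ball has radius and centre

$$
s=\frac{\tau(\chi+\eta)-\tau(\chi-\eta)}2,\qquad
x=\frac{\tau(\chi+\eta)+\tau(\chi-\eta)}2\,\mathbf n .
\tag{3}
$$

For $k=0$ this is just $s=\eta/\eta_0$, $x=\chi\mathbf n/\eta_0$. The addition formulas give $|x|^2=\tau'(\chi+\eta)\tau'(\chi-\eta)S_k(\chi)^2$, and hence

$$
(ds)^2-|dx|^2=\tau'(\chi+\eta)\,\tau'(\chi-\eta)\,a^{-2}g .
$$

Thus (3) is a conformal order isomorphism of $\mathcal P(O)$ onto the truncated Minkowski cone

$$
\mathcal C=\{(s,x):\ s>0,\ s+|x|\le1\},\qquad O=(1,0).
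\tag{4}
$$

I identify $p=(s,x)$ with the closed ball $B_p$ of radius $s$ and centre $x$. Then $\mathcal C$ is the set of all balls inside the unit ball $\mathbb B$. An observable universe that is order isomorphic to $\mathcal C$ will be called *conformally Friedmann*.

## III. Hopf algebras and causal maps in brief

### A. κ-Poincaré

A composition law $\oplus$ defines a coproduct on functions by $\Delta f(p,q)=f(p\oplus q)$. Associativity of the law is coassociativity of the coproduct.

I use the bicrossproduct form of κ-Poincaré [4], with deformation parameter $\ell$, real generators, and commuting variables $s=e^{-\ell X^0}$, $x^i=\ell X^i$. The boosts $N_i$ and rotations $M_{ij}$ close the Lorentz algebra. Rotations commute with $s$ and rotate $x$, while

$$
[N_i,s]=-s\,x^i,\qquad [N_i,x^j]=\tfrac12\left(1-s^2+|x|^2\right)\delta_{ij}-x^ix^j .
\tag{5}
$$

The $M_{ij}$ are primitive, and

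$$
\begin{gathered}
\Delta s=s\otimes s,\qquad \Delta x^i=x^i\otimes1+s\otimes x^i,\\
\Delta N_i=N_i\otimes1+s\otimes N_i+x^j\otimes M_{ij}.
\end{gathered}
\tag{6}
$$

The counit is $1$ on $s$ and $0$ on the other generators. The antipode is

$$
S(s)=s^{-1},\quad S(x^i)=-s^{-1}x^i,\quad S(N_i)=-s^{-1}(N_i-x^jM_{ij}),\quad S(M_{ij})=-M_{ij}.
\tag{7}
$$

### B. Causal composition laws

Let Bob sit at $p\in\mathcal P(O)$ and label his observable universe with the same labels that Alice uses for hers. Then $p\oplus q$ is Alice's name for the event that Bob calls $q$. I ask only that the two agree on which events can influence which.

**Definition.** A *causal law* is a binary operation $\oplus$ on $\mathcal P(O)$ such that, for every $p$, the map $q\mapsto p\oplus q$ is an order isomorphism of $\mathcal P(O)$ onto $\mathcal P(p)$. It is *smooth* if it is smooth on $U(O)\times U(O)$.

The de Sitter law of [1], restricted to the causal future of $O$, has this property with time reversed.

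### C. What a causal map must look like

Three published theorems will be used.

- **Hawking–King–McCarthy and Malament [15].** A bijection between past- and future-distinguishing four-dimensional spacetimes that preserves $\ll$ in both directions is a conformal diffeomorphism.
- **Liouville.** In dimension at least three, a conformal diffeomorphism between connected open subsets of a flat space extends to a conformal transformation of its conformal compactification. For $\mathbb R^3$ these are the Möbius maps.
- **Di Scala–Olmos [16].** A connected Lie subgroup of $SO(1,n)$, closed or not, that acts irreducibly on $\mathbb R^{1,n}$ is $SO_0(1,n)$.

**Lemma 1.** *An order isomorphism $\varphi:\mathcal P(p)\to\mathcal P(q)$ restricts to a conformal diffeomorphism $U(p)\to U(q)$, and is determined by this restriction.*

*Proof.* We have $e\ll e'$ exactly when there is $r\ne e'$ with $e\le r\le e'$ such that the order interval $[e,r]$ is not totally ordered. If $e\ll e'$, any $r$ with $e\ll r\ll e'$ will do. Otherwise, every causal curve from $e$ to $r$, followed by a fixed one from $r$ to $e'$, must be an unbroken null geodesic. There is then only one such curve, and $[e,r]$ is totally ordered.

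So $\varphi$ preserves $\ll$ in both directions, and the first theorem applies. Finally, an event $e$ is determined by $U(e)$, which lies in $U(p)$. ∎

**Lemma 2.** *If the Weyl tensor vanishes on $U(p)$, this restriction extends to a conformal diffeomorphism $\hat U(p)\to\hat U(q)$ of manifolds with boundary.*

*Proof.* The conformal Cartan connection [17] of $\hat g$ is flat on $U(p)$, and by continuity on $\hat U(p)$. Its developing map on a small half-ball gives a conformal chart into Minkowski space that is smooth up to $\Sigma$. The same holds on $\hat U(q)$.

Take $y\in\hat U(p)\cap\Sigma$ and a timelike curve $\gamma(t)$ in $U(p)$ with past endpoint $y$ at $t=0$. The timelike curve $\varphi\gamma$ stays in the compact set $J^-(q)\cap J^+(\Sigma)$, so it has a past endpoint $y'\ll q$. This point lies on $\Sigma$, since otherwise $\gamma$ would converge to $\varphi^{-1}(y')\in M$.

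The sets $\hat U(\gamma(t))$ and $\hat U(\varphi\gamma(t))$ are neighbourhoods of $y$ and $y'$ in $J^+(\Sigma)$, and they shrink to these points. Moreover $\varphi$ maps $U(\gamma(t))$ onto $U(\varphi\gamma(t))$. Hence $\varphi(e)\to y'$ as $e\to y$.

For small $t$ these two connected open sets lie in conformal charts. There Liouville's theorem identifies $\varphi$ with a global conformal transformation, which by continuity sends $y$ to $y'$. The extension is therefore smooth and conformal near $y$. The same argument applies to $\varphi^{-1}$. ∎

**Lemma 3.** *For $p\in\mathcal C$, the order isomorphisms $\mathcal C\to\mathcal P(p)$ are exactly the maps $B\mapsto f(B)$, where $f$ is a Möbius map with $f(\mathbb B)=B_p$.*

*Proof.* Each such $f$ gives an order isomorphism. Conversely, by Lemma 2 an order isomorphism $\varphi$ induces a conformal diffeomorphism $f$ between the interiors of $\mathbb B$ and $B_p$. By Liouville's theorem $f$ is Möbius. The extension of $\varphi$ preserves timelike curves, and $I^-(q)\cap\Sigma$ is the interior of $B_q$. So $B_{\varphi(q)}=f(B_q)$ for interior $q$, and by Lemma 1 for all $q$. ∎

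The Möbius group is the orthochronous group $G=O^+(1,4)$. Round balls in $\mathbb R^3\cup\{\infty\}$ correspond to unit spacelike vectors of $\mathbb R^{1,4}$, and points to null lines. The stabiliser $\mathsf L$ of $\mathbb B$ is therefore $O^+(1,3)$.

By Lemma 3, *the causal automorphism group of an FLRW observable universe is the orthochronous Lorentz group*, whatever its matter content. The boosts that matter removes from the isometry group survive as conformal maps.

## IV. Nontrivial composition law for FLRW observers

For $p=(s,x)\in\mathcal C$, the map $\sigma_p(y)=x+sy$ sends $\mathbb B$ onto $B_p$. These maps are closed under composition. Hence

$$
(s,x)\oplus(s',x')=(ss',\ x+s\,x')
\tag{8}
$$

is a smooth associative causal law with neutral element $O$. Through (3) it is defined on every FLRW observable universe of Section II.

Could Bob have labelled his past differently? By Lemma 3 a causal law is an arbitrary choice of maps $\sigma_p\in G$ with $\sigma_p(\mathbb B)=B_p$. This leaves a free Lorentz transformation at each event. Associativity is the condition

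$$
\sigma_p\sigma_q=\sigma_{p\oplus q}.
\tag{9}
$$

I now solve (9) for smooth laws. Let $\mathcal C^\circ$ be the interior of $\mathcal C$, and let $\mathfrak g,\mathfrak l$ be the Lie algebras of $G,\mathsf L$.

**Step 1: a subalgebra.** Choose five balls $q_j\in\mathcal C^\circ$ whose vectors in $\mathbb R^{1,4}$ are linearly independent. The matrix $\sigma_p$ is determined linearly by the five vectors $p\oplus q_j$, so it is smooth in $p\in\mathcal C^\circ$. As $\sigma$ is a section of $h\mapsto h(\mathbb B)$, the set $\Gamma=\sigma(\mathcal C^\circ)$ is a connected four-dimensional submanifold of $G$, transverse to the cosets $h\mathsf L$.

For $h,h'\in\Gamma$, (9) gives $h\Gamma\subset\Gamma$ and $\Gamma h'\subset\Gamma$. Comparing dimensions,

$$
h\,T_{h'}\Gamma=T_{hh'}\Gamma=(T_h\Gamma)\,h',
\qquad\text{so}\qquad
h^{-1}T_h\Gamma=(T_{h'}\Gamma)\,h'^{-1}.
$$

Both sides of the last equation must therefore be one fixed subspace $\mathfrak s\subset\mathfrak g$. Taking $h'=h$ gives $h\mathfrak sh^{-1}=\mathfrak s$, and differentiating this along $\Gamma$ gives $[\mathfrak s,\mathfrak s]\subset\mathfrak s$. Transversality gives

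$$
\mathfrak g=\mathfrak s\oplus\mathfrak l\quad\text{as vector spaces.}
\tag{10}
$$

So the connected subgroup generated by $\mathfrak s$ has an open orbit through $\mathbb B$.

**Step 2: a fixed point.** By Di Scala–Olmos this subgroup preserves a nonzero proper subspace $V\subset\mathbb R^{1,4}$. Suppose $V$ were nondegenerate. Then $\langle v_V,v_V\rangle/\langle v,v\rangle$, with $v_V$ the orthogonal projection on $V$, would be constant on the open cone over the orbit. Being a rational function, it would be constant everywhere. But it equals $1$ on $V$ and $0$ on $V^\perp$.

Hence $V$ is degenerate, and $V\cap V^\perp$ is an invariant null line. This is a fixed point $\omega\in\mathbb R^3\cup\{\infty\}$. It is not on $\partial\mathbb B$, because the balls with $\omega$ on their boundary contain no open set of balls.

**Step 3: the form of $\mathfrak s$.** Move $\omega$ to $\infty$ by a Möbius map that preserves the unit sphere. This map normalises $\mathfrak l$. Now $\mathfrak s$ consists of vector fields $\mu y+Ay+b$ with $A\in\mathfrak{so}(3)$. By (10) it contains no nonzero pure rotation, so $(\mu,b)$ are linear coordinates on it.

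In particular $\mathfrak s$ contains an element $T=(1+\Theta)y$ with $\Theta\in\mathfrak{so}(3)$. It also contains the three-dimensional ideal $\mathfrak n=\{\mu=0\}\subset\mathfrak{so}(3)\oplus\mathbb R^3$.

The operator $\mathrm{ad}\,T$ preserves both summands. Its eigenvalues have zero real part on the first and nonzero real part on the second. The invariant subspace $\mathfrak n$ therefore splits accordingly. Its rotational part vanishes, so $\mathfrak n=\mathbb R^3$, and

$$
\mathfrak s=\mathbb R\,T\oplus\mathbb R^3,\qquad [\mathfrak s,\mathfrak s]=\mathbb R^3 .
$$

**Step 4: integration.** Every $h\in\Gamma$ normalises $[\mathfrak s,\mathfrak s]$. It therefore fixes $\omega$, the only common fixed point of the translations. If $\omega$ were inside $\mathbb B$, it would lie in $B_p=\sigma_p(\mathbb B)$ for every $p\in\mathcal C^\circ$, which is absurd. So $\omega$ is outside $\mathbb B$, and the map used in Step 3 belongs to $\mathsf L$. It is a change of Lorentz frame.

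In this frame $\sigma_p(y)=x+sR(p)y$ with $R(p)\in O(3)$, for $p\in\mathcal C^\circ$. The condition $\sigma^{-1}d\sigma\in\mathfrak s$ reads $R^{-1}dR=\Theta\,ds/s$. Thus $R=R_0e^{\Theta\ln s}$ with $R_0$ constant, and (9) forces $R_0=1$.

The maps $y\mapsto x+se^{\Theta\ln s}y$, with $s>0$ and $x\in\mathbb R^3$, form a group. If $p$ is on the light cone and $q$ is interior, then $p\oplus q$ is interior. So $\sigma_p=\sigma_{p\oplus q}\sigma_q^{-1}$ lies in this group too. We have proved:

**Result 1.** *The smooth associative causal laws on $\mathcal C$ are exactly the Lorentz transforms of*

$$
(s,x)\oplus(s',x')=\left(ss',\ x+s\,e^{\Theta\ln s}x'\right),\qquad\Theta\in\mathfrak{so}(3).
\tag{11}
$$

*The only one invariant under Alice's rotations is (8).*

For the last sentence, note that rotational invariance forces the common fixed point $\omega$, which is outside $\mathbb B$, to be $\infty$. It then forces $\Theta$ to commute with every rotation, so $\Theta=0$.

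The six parameters are a rest frame, given by $\omega$, and a rate of rotation of the axes, given by $\Theta$. Coproducts containing such a rotation are known from twisted versions of κ-Poincaré [18]. Result 1 says that there are no further possibilities.

## V. No composition law beyond Friedmann

Now let $M$ be any spacetime with a regular Big Bang, and suppose that $\mathcal P(O)$ carries a causal law. Neither continuity nor associativity is assumed.

Choose $y\in\hat U(O)\cap\Sigma$ and events $p_n\in U(O)$ converging to $y$. By Lemma 1, $U(O)$ is conformally diffeomorphic to each of the shrinking regions $U(p_n)$. I compare two conformal invariants.

### A. The Weyl tensor

Regard the Weyl tensor $W$ as a $(1,3)$ tensor, so that it is conformally invariant. For a null vector $v$, the map $w\mapsto W(w,v)v$ acts on the screen space $v^\perp/\mathbb Rv$, on which the metric is definite. Let $\Psi(v)$ be its operator norm.

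Rescaling the metric does not change an operator norm, and $\Psi(bv)=b^2\Psi(v)$. Consequently

$$
\mathcal W(p)=\sup_\gamma\int_\gamma\Psi(\dot\gamma)^{1/2}\,dt ,
\tag{12}
$$

with the supremum taken over null geodesic segments in $U(p)$, depends neither on their parametrisation nor on the conformal factor. So $\mathcal W(O)=\mathcal W(p_n)$.

Take a smooth function $\vartheta$ with timelike gradient near $y$. Over a compact neighbourhood of $y$, the null vectors with $|d\vartheta(v)|=1$ form a compact set. Hence $\Psi(v)^{1/2}\le C\,|d\vartheta(v)|$ there. Since $\vartheta$ is monotonic on causal curves, the shrinking property gives

$$
\mathcal W(O)=\mathcal W(p_n)\le C\Big(\sup_{U(p_n)}\vartheta-\inf_{U(p_n)}\vartheta\Big)\longrightarrow0 .
$$

Therefore $\Psi(v)=0$ for every null vector over $U(O)$. This says that every null direction is a principal null direction. A nonzero Weyl tensor has at most four of these, so $W=0$ on $U(O)$.

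### B. The shape of the Big Bang

Lemma 2 now applies, so the maps $U(O)\to U(p_n)$ extend conformally to $\Sigma$. Let $K^\circ$ be the trace-free part of the shape operator of $\Sigma$. Under $\hat g\to e^{2\phi}\hat g$ it is multiplied by $e^{-\phi}$, while the volume element of $\Sigma$ is multiplied by $e^{3\phi}$. So

$$
\mathcal K(p)=\int_{I^-(p)\cap\Sigma}|K^\circ|^3\,d\mathrm{vol}
\tag{13}
$$

is a second invariant, and $\mathcal K(O)=\mathcal K(p_n)\to0$. Hence $\Sigma$ is totally umbilic near $y$.

In a conformal chart at $y$, then, $\Sigma$ is a totally umbilic spacelike hypersurface of Minkowski space. It is thus part of a hyperplane or of a mass hyperboloid. In the second case, an inversion centred at another point of the same sheet is regular near $y$ and maps it into a spacelike hyperplane.

A neighbourhood of $y$ in $J^+(\Sigma)$ is therefore conformal to a neighbourhood of the origin in the half-space $s\ge0$. For large $n$ the first neighbourhood contains $\mathcal P(p_n)$, and the second contains the truncated Minkowski cone below the image of $p_n$. The chart identifies these two ordered sets. Hence $\mathcal P(O)\cong\mathcal P(p_n)\cong\mathcal C$. Together with (8), this proves:

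**Result 2.** *In a spacetime with a regular Big Bang, $\mathcal P(O)$ admits a causal law if and only if it is conformally Friedmann.*

### C. Consequences and sharpness

A conformally flat perfect-fluid solution of Einstein's equations, with $P=P(\rho)$ and $\rho+P\neq0$, is locally FLRW [19]. For such matter, a causal law therefore forces the metric itself to be locally FLRW on $U(O)$.

In a closed FLRW universe with $\sqrt k\,\eta_0\ge\pi$, the set $I^-(O)\cap\Sigma$ is a sphere or a punctured sphere. Neither is conformal to a ball. By Result 2 and Lemma 2 there is then no causal law, so the restriction of Section II is sharp.

Regularity of the Big Bang cannot be dropped. A non-flat Kasner metric $dt^2-\sum_it^{2k_i}dx_i^2$ has $W\ne0$. Yet the maps $(t',x_i')\mapsto(tt',\,x_i+t^{1-k_i}x_i')$ are homotheties, and they define an associative causal law on the past of $(1,0)$.

## VI. Backreaction in FLRW

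Return to the law (8). If Alice applies $\lambda\in\mathsf L$, the event $p$ moves to $\lambda\triangleright p=\lambda(B_p)$. Following the matched-pair construction of [4,5], define

$$
\lambda\triangleleft p=\sigma_{\lambda\triangleright p}^{-1}\,\lambda\,\sigma_p .
\tag{14}
$$

This map preserves $\mathbb B$, so it lies in $\mathsf L$. Both operations are defined for every $\lambda\in\mathsf L$ and every $p\in\mathcal C$. Factorising $\lambda\sigma_p\sigma_q$ in two ways gives

$$
\lambda\triangleright(p\oplus q)=(\lambda\triangleright p)\oplus\big((\lambda\triangleleft p)\triangleright q\big),\qquad
\lambda\triangleleft(p\oplus q)=(\lambda\triangleleft p)\triangleleft q .
\tag{15}
$$

The boosted vector sum of [1] thus closes at every rapidity, in every direction, and for every scale factor.

How strongly is Bob boosted? The boost along a unit vector $u$ is generated by the Möbius field

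$$
N_u(y)=\tfrac12(1+|y|^2)\,u-(u\cdot y)\,y .
$$

On its axis it acts as $y\mapsto(y+b)/(1+by)$, with $b=\tanh(\xi/2)$. Hence, if $\lambda$ is a boost of rapidity $\xi>0$ followed by an orthogonal map, then $\lambda^{-1}(\infty)=-\coth(\xi/2)\,u$.

Every $\sigma_p$ fixes $\infty$, so (14) gives $(\lambda\triangleleft p)^{-1}(\infty)=\sigma_p^{-1}(\lambda^{-1}(\infty))$. Bob's rapidity $\xi'$ and direction $u'$ therefore obey

$$
\coth\frac{\xi'}2\;u'=\frac1s\left(\coth\frac\xi2\;u+x\right).
\tag{16}
$$

For $x$ parallel to $u$ this is equivalent to Majid's momentum-space formula [5].

Since $|x|\le1-s$, the triangle inequality gives

$$
s\left(\coth\tfrac{\xi'}2-1\right)\ge\coth\tfrac\xi2-1,\qquad
s\left(\coth\tfrac{\xi'}2+1\right)\le\coth\tfrac\xi2+1 .
$$

Substituting $\coth(\xi/2)-1=2/(e^\xi-1)$ and $\coth(\xi/2)+1=2/(1-e^{-\xi})$, we find

$$
-\ln\!\big(1-s(1-e^{-\xi})\big)\ \le\ \xi'\ \le\ \ln\!\big(1+s(e^{\xi}-1)\big).
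\tag{17}
$$

Both bounds are attained, at $x=\pm(1-s)u$ on Alice's light cone.

In particular $\xi'<\xi$ whenever $p\ne O$. By (15), the rapidity decreases strictly along every past-directed causal curve, and by (17) it tends to zero at the Big Bang. This proves a precise form of the suggestion in [1] that nearer objects are boosted more than farther ones.

## VII. Summarising the FLRW Hopf algebra

It remains to identify the algebra. Expanding $N_u$ at $\sigma_p(y)$ gives

$$
\begin{aligned}
N_u(x+sy)={}&\Big[\tfrac12(1-s^2+|x|^2)u-(u\cdot x)x\Big]-s(u\cdot x)\,y\\
&+s\Big[sN_u(y)+(x\cdot y)u-(u\cdot y)x\Big].
\end{aligned}
\tag{18}
$$

The infinitesimal form of (14) is $N_u(x+sy)=\delta x+\delta s\,y+s\,(N_u\triangleleft p)(y)$. This decomposition is unique by (10). The first line of (18) therefore gives the action of boosts on functions on $\mathcal C$. Together with the rotations,

$$
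N_i=\tfrac12(1-s^2+|x|^2)\,\partial_i-x^i\left(x^j\partial_j+s\,\partial_s\right),\qquad
M_{ij}=x^j\partial_i-x^i\partial_j .
$$

These operators satisfy (5). Linearised at $O$, $N_i$ is the ordinary boost of $(1-s,x)$, so $\xi$ is the physical rapidity.

The second line of (18) gives $N_i\triangleleft p=sN_i+x^jM_{ij}$, while rotations suffer no backreaction. Differentiating the first identity in (15) then yields $\Delta N_i$ of (6), and shows that the $M_{ij}$ are primitive. The law (8) yields $\Delta s$ and $\Delta x^i$.

The cone has interior points, so $s$, $\ln s$ and the $x^i$ satisfy no polynomial relation on it. The antipode (7) is therefore well defined. The events themselves form a monoid rather than a group: the inverse $(1/s,-x/s)$ of $p$ is Alice's horizon drawn in Bob's chart, and it extends beyond his own.

**Result 3.** *On any FLRW observable universe of Section II, consider the coordinates*

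$$
X^0=-\eta_0\ln s,\qquad X^i=\eta_0\,x^i ,
$$

*the causal automorphisms, and the unique isotropic smooth associative causal law. Together they realise the κ-Poincaré Hopf algebra (5)–(7) exactly, with $\ell=1/\eta_0$.*

Reversing time gives the same three results for the causal future of $O$, with the event horizon in place of the particle horizon. In de Sitter spacetime one has $s=e^{-H_\Lambda t}$ and $\ell=H_\Lambda$, so that $X^0=t$. This special case is the algebra of [1].

## VIII. Cosmological redshift and exact slicing

### A. The redshift coproduct

Take a flat expanding universe with $a(\eta_0)=1$ and $a\to0$ at the Big Bang. Put $1+z=1/a$ and

$$
D(z)=\int_0^z\frac{dz'}{H(z')},\qquad \eta_0=D(\infty),\qquad s=1-\frac{D(z)}{\eta_0}.
$$

The $X^i$ are now the ordinary comoving coordinates, and (8) becomes

$$
\begin{gathered}
D(z_a\oplus z_b)=D(z_a)+D(z_b)-\frac{D(z_a)D(z_b)}{\eta_0},\\
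\Delta X^i=X^i\otimes1+\left(1-\frac{D(z)}{\eta_0}\right)\otimes X^i .
\end{gathered}
\tag{19}
$$

With $H=H_0\sqrt{\Omega_m(1+z)^3+\Omega_\Lambda}$ and $\Omega_m>0$, this is the exact coassociative law of ΛCDM. The label $z_b$ means that the source lies at the fraction $D(z_b)/\eta_0$ of *Bob's* horizon.

Regard $a$ as a function of $s$. The redshift that Bob actually measures is $a(s_a)/a(s_as_b)-1$. It equals $z_b$ for all pairs exactly when $a$ is multiplicative, that is, when $a=s^m$. This is also the condition for the coproduct $\Delta z=z\otimes1+(1+z)\otimes z$ of [1].

By the Friedmann equations, $a=s^m$ means a constant equation of state $w>-1/3$, with $m=2/(1+3w)$. In that case

$$
\Delta X^i=X^i\otimes1+(1+z)^{-(1+3w)/2}\otimes X^i,\qquad \ell=\tfrac12(1+3w)H_0 .
\tag{20}
$$

The matter-dominated universe thus keeps the de Sitter redshift coproduct and has $\ell=H_0/2$. ΛCDM requires (19).

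We can also see what goes wrong with the phenomenological coproduct $X^i\otimes1+a^{-1}(t)\otimes X^i$ considered in [1]. With cosmic time $t$ additive, coassociativity requires $a(t+t')=a(t)a(t')$, so the expansion must be exponential. In general the additive time is the logarithm of the horizon radius.

### B. Slicing without error

A photon reaching Alice from the direction $\mathbf n$ follows $p(s)=(s,(1-s)\mathbf n)$. By (8), $p(s)\oplus p(s')=p(ss')$. Therefore

$$
p(s)=\underbrace{p(s^{1/N})\oplus\dots\oplus p(s^{1/N})}_{N\ \text{times}} .
\tag{21}
$$

The reconstruction of the worldline from $N$ intermediate observers is exact for every $N$, and for any spatial curvature.

### C. Why only the observable universe

ΛCDM has $\eta_\infty<\infty$. It therefore has one Hopf algebra for the past of $O$ and another for its future. Could a single group law cover the whole spacetime?

Let $\varphi$ be an order automorphism of all of $M$. By Lemma 3 it is induced on each $\mathcal P(p)$ by a Möbius map. Nearby events share an open set of balls in their pasts, so this map is locally independent of $p$. As $M$ is connected, it is a single map $f$.

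Now $f$ sends every ball of radius less than $\eta_\infty$ to a bounded ball, so it fixes $\infty$ and is a similarity. It must map the range of radii $(0,\eta_\infty)$ onto itself, so its ratio is $1$. Thus $\varphi$ preserves $\eta$, and the causal automorphisms are not transitive.

*No group law on the whole flat ΛCDM spacetime has left translations that preserve the causal order.*

## IX. Conclusions

The Hopf algebra found by Loret belongs to the causal structure of a horizon, and survives the loss of maximal symmetry intact. Among spacetimes with a regular Big Bang, a causal composition law exists exactly in the conformally Friedmann case. Smoothness and associativity then reduce it to (11), and isotropy reduces it to κ-Poincaré.

The transformations involved are conformal. They preserve light rays and causal order, but in general not proper times or masses, and they imply no departure from General Relativity. Spacetimes without a regular Big Bang are not classified here, and the Kasner example shows that they can carry other laws.

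Result 2 also shows that, given a regular Big Bang, any Weyl curvature in our past rules out an exact law. It would be interesting to know whether the invariants (12) and (13) control how nearly a perturbed universe can satisfy one.
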